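\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[The maximum dimension of evasive subspaces]{The maximum dimension of evasive subspaces\\and optimal minimal rank-metric codes}
\author{Claude}
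\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the maximum dimension of an $(h,k)$-evasive $\F_q$-subspace
of $\F_{q^n}^{\,r}$ for all $1\le h\le k<hn$, all $q$, and all $r$ beyond
a threshold independent of $q$. If $nh(k-h+1)\ge(k+1)^2$, it equals
$\lfloor rn(k-h+1)/(k+1)\rfloor$. Otherwise it is given by a second
explicit formula, valid for every $r\ge h$. No coprimality or
divisibility condition is needed. In particular, for $h<n$ and all large
$r$ there are $h$-scattered subspaces of dimension
$\lfloor rn/(h+1)\rfloor$. The proof uses stable representations of the
extension $\F_{q^n}/\F_q$, a count over an auxiliary field, and a
comparison theorem for projective modules over rings with a polynomial
identity. As an application, for $1\le\tau\le m-2$ the minimum length of
a $\tau$-minimal rank-metric code of dimension $K$ over $\F_{q^m}$ is
$(\tau+1)K$ for all $K$ beyond an explicit bound. Minimal codes over
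$\F_{q^4}$ have minimum length $2K$ for every $q$ and every $K\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

An $\F_q$-subspace $U$ of $\F_{q^n}^{\,r}$ is \emph{$(h,k)$-evasive} if
its intersection with each $h$-dimensional $\F_{q^n}$-subspace has
$\F_q$-dimension at most $k$. The notion contains the scattered
subspaces of Blokhuis and Lavrauw \cite{BL}, where $h=k=1$, and the
$h$-scattered subspaces of Csajb\'ok, Marino, Polverino and Zullo
\cite{CMPZ21}, where $h=k$. Bartoli, Csajb\'ok, Marino and Trombetti
\cite{BCMT} asked how large an evasive subspace can be. For spanning $U$
they proved \cite[Corollary~4.9]{BCMT} that
\begin{equation}\label{eq:bcmt}
 \dim_{\F_q}U\le\frac{rn(k-h+1)}{k+1}\qquad(1\le h\le k<n,\ r>h).
\end{equation}
By the work of Marino, Neri and Trombetti \cite{MNT}, the question is
equivalent to an extremal problem for generalized rank weights. It
includes the existence of long $\F_{q^n}$-linear maximum rank distance
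(MRD) codes and the minimum-length problem for minimal rank-metric codes
\cite{ABNR,XKH}.

Call $r$ \emph{admissible} if the right side of \eqref{eq:bcmt} is an
integer. For $h=k=1$ the bound is attained in every admissible rank
$r\ge2$; see \cite{CMPZ17} and the references there. Giannoni and Neri
\cite{GN} attained it for $h=k$ in all large admissible ranks, by a
random construction that is linear over an auxiliary field. They also
reached the integer part of the bound for all large $r$ when $n-h-1$
divides $h+1$, and in certain residue classes otherwise. Giannoni
\cite{Gia} then constructed $(h,k)$-evasive subspaces of dimension
$rn(k-h+1)/(k+1)$ in all large admissible ranks, assuming
$\gcd(h,k+1)=1$ and $n(k-h+1)\ge k+1$.

These results leave three problems open in large rank: the case
$\gcd(h,k+1)>1$, the ranks that are not admissible, and the true maximum
when $k\ge n$. We solve all three.

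\subsection{Main results}
For $r\ge h$, let $M_q(n,h,k;r)$ be the largest dimension of an
$(h,k)$-evasive subspace of $\F_{q^n}^{\,r}$. It is always attained by a
spanning subspace (Lemma~\ref{lem:span}), and it equals $rn$ if
$k\ge hn$. Put
\[
 a=k+1,\qquad j=a-h,\qquad \Delta=nhj-a^2 .
\]
Define $\lambda_0=n$ and $\lambda_{i+1}=n-n/\lambda_i$, stopping if zero
is reached, and let $\OO_n$ consist of the numbers $\lambda_i$ and
$n-\lambda_i$. Thus $\OO_2=\{0,1,2\}$, $\OO_3=\{0,1,\frac32,2,3\}$, and
\[
 \OO_n=\Bigl\{0,\ 1,\ \tfrac n{n-1},\ \tfrac{n-1}{n-2},\ \ldots,\
 \tfrac{n(n-2)}{n-1},\ n-1,\ n\Bigr\}\qquad(n\ge4).
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le h\le k<hn$.
\begin{enumerate}
\item If $\Delta\ge0$, there is an integer $r_0(n,h,k)$ such that
\[
 M_q(n,h,k;r)=\left\lfloor\frac{rn(k-h+1)}{k+1}\right\rfloor
\]
for every prime power $q$ and every $r\ge r_0$. For admissible $r$ it
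suffices that $r\ge3nhja^3$. If $\Delta=0$, it suffices that $r>h$.
\item If $\Delta<0$, let $\lambda$ be the largest element of $\OO_n$
smaller than $(k+1)/h$. Then
\[
 M_q(n,h,k;r)=k+\lceil\lambda(r-h)\rceil
\]
for every prime power $q$ and every $r\ge h$.
\end{enumerate}
\end{theorem}

In (1), the extremal subspace can be chosen to meet every
$d$-dimensional subspace, $1\le d\le h$, in dimension less than $ad/h$.
For coprime $a$ and $h$ this is the stable profile of \cite{Gia}.
Part (2) shows that the dimension obtained there is not always maximum:
for $(n,h,k)=(5,3,13)$ it is $55r/14$, while the maximum is $4r+1$.
Special cases of (2), such as $r=h+1$ with $k$ close to $hn$, appear in
\cite[Section~4]{BCMT}.

\begin{corollary}\label{cor:floor}
Let $1\le h\le k<n$. For all sufficiently large $r$, uniformly in $q$,
the integer part of the bound \eqref{eq:bcmt} is attained. In particular,
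the largest $h$-scattered subspaces of $\F_{q^n}^{\,r}$ have dimension
$\lfloor rn/(h+1)\rfloor$.
\end{corollary}

This is new already for scattered subspaces. When $rn$ is odd, the
earlier families of dimension $\lfloor rn/2\rfloor$ known to us have
$n=3$, or $n=5$ and restrictions on $q$; see \cite{BCMT}.

For the coding results we denote the extension degree by $m$. Let
$\varpi_{q^m/q}(K,\tau)$ be the least length of a $K$-dimensional
$\tau$-minimal rank-metric code, in the sense of Xu, Kan and Han
\cite{XKH}. Ordinary minimality is the case $\tau=1$.

\begin{theorem}\label{thm:minimal}
Let $1\le\tau\le m-2$ and $K>\tau$. For every prime power $q$,
\[
 \varpi_{q^m/q}(K,\tau)\ge(\tau+1)K .
\]
Equality holds if $K\ge3m^4\tau^3(\tau+1)$, if $\tau=m-2$, or if
$(m,\tau)=(4,1)$ and $K\ge3$.
\end{theorem}

The table lists the closest earlier results.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
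\toprule
Bound for $\varpi_{q^m/q}(K,\tau)$&Range&Source\\\midrule
$\le(\tau+1)K+\tau(m-\tau-2)$&$\tau\le m-2$&\cite{XKH}\\
$\le(\tau+1)K$&$\tau\le m-2$, $\gcd(m,\tau+1)=1$, $K$ large&\cite{Gia}\\
$\ge2K$&$\tau=1$, $m\ge3$&\cite{Gia}; \cite{XKH} for $m=3$\\
$=2K$&$\tau=1$, $m=4$, $4\mid K$, $q=2^{2e+1}$&\cite{BMN,Gia}\\
\bottomrule
\end{tabular}
\end{center}
Theorem~\ref{thm:minimal} answers the questions of \cite{Gia} on even
extension degrees, on the condition $\gcd(m,\tau+1)=1$, and on a matching
lower bound for $\tau\ge2$.

We do not determine $M_q(n,h,k;r)$ for small $r$ when $\Delta>0$, and we
give no explicit value of $r_0$ for ranks that are not admissible. The
thresholds of \cite{GN} for $h=k$, and those of \cite{Gia} in extension
degree five, are smaller than our general one.

\subsection{Structure of the argument}
We treat an $\F_q$-subspace of an $\F_{q^n}$-space as a representation of
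a species in the sense of Dlab and Ringel \cite{DR}, with slope stability
as in \cite{King}. Stability has been applied to codes, for other
purposes, by Randriambololona \cite{Ran}. Section~\ref{sec:stable} finds
the slopes of stable representations. Section~\ref{sec:upper} deduces the
upper bounds and settles the case $\Delta<0$.

For $\Delta\ge0$ we seek a subspace that receives no nonzero morphism
from a bounded family of representations. Over a large field, and for a
single semistable representation, the existence of such an object is a
theorem on semi-invariants of quivers \cite{DW,SvdB,DM}.
Section~\ref{sec:finite} gives a direct count, and combines it with the
auxiliary-field idea of \cite{GN} to cover the admissible ranks.

Linearity over a large auxiliary field is not available in the remaining
ranks. Instead, we view a subspace as a map between two projective
modules over a ring of matrix-valued functions. Section~\ref{sec:ring}
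shows that these modules can be compared by rank, and
Section~\ref{sec:all} turns the resulting split injection into a
subspace. Section~\ref{sec:codes} contains the applications to codes.

\section{Geometric and algebraic preliminaries}

Write $F=\F_q$ and $L=\F_{q^n}$, with $n\ge2$. Given an $F$-subspace $U$
of an $L$-space, the \emph{weight} of an $L$-subspace $W$ is
$\wt(W)=\dim_F(U\cap W)$.

\subsection{Evasivity and extremal dimension}
\begin{lemma}\label{lem:span}
If $h\le k<hn$ and $r\ge h$, some $(h,k)$-evasive subspace of dimension
$M_q(n,h,k;r)$ spans $L^r$.
\end{lemma}
\begin{proof}
For $r=h$, take any spanning subspace of dimension $k$. Let $r>h$, and let
$U$ be evasive of maximum dimension. A subspace of dimension $k+1$ whose
span has dimension greater than $h$ is evasive, so $\dim U>k$. Hence every
$(h-1)$-space has weight less than $k$, since otherwise we could adjoin a
further vector of $U$ to it. If $U$ lay in a hyperplane $W$ and
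$v\notin W$, then $U\oplus Fv$ would be evasive, because an $h$-space not
contained in $W$ meets $W$ in an $(h-1)$-space. This contradicts
maximality.
\end{proof}

\subsection{Pairs and slopes}
A \emph{pair} is a triple $X=(B_X,W_X,\iota_X)$ consisting of a
finite-dimensional $F$-space, a finite-dimensional $L$-space, and an
$F$-linear map $\iota_X:B_X\to W_X$. A morphism consists of an $F$-linear
map and an $L$-linear map commuting with the structure maps. Pairs form
an abelian category, and subspaces $U\le L^r$ are the pairs with
injective structure map. The \emph{dimension vector} of $X$ is
$(a_X,h_X)=(\dim_FB_X,\dim_LW_X)$. We call $h_X$ the \emph{rank} of $X$
and, for $X\ne0$, we call $\mu(X)=a_X/h_X\in[0,\infty]$ its
\emph{slope}.

The map $(f,g)\mapsto\iota_Yf-g\iota_X$ has kernel $\Hom(X,Y)$, and its
cokernel classifies extensions \cite{Rin}:
\begin{multline*}
 0\to\Hom(X,Y)\to\Hom_F(B_X,B_Y)\oplus\Hom_L(W_X,W_Y)\\
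 \to\Hom_F(B_X,W_Y)\to\Ext^1(X,Y)\to0 .
\end{multline*}
Put $\psi(t)=n-n/t$. This function is strictly increasing on
$(0,\infty]$. Counting dimensions gives, for $a_X>0$,
\begin{equation}\label{eq:euler}
 \dim_F\Hom(X,Y)-\dim_F\Ext^1(X,Y)=a_X\bigl(a_Y-\psi(\mu(X))\,h_Y\bigr).
\end{equation}

A nonzero pair is \emph{semistable} if no nonzero subpair has larger
slope, and \emph{stable} if every proper nonzero subpair has smaller
slope. A nonzero quotient of a semistable pair $X$ has slope at least
$\mu(X)$. So there is no nonzero morphism from $X$ to a semistable pair of
smaller slope, and \eqref{eq:euler} yields
\begin{equation}\label{eq:gap}
 t\le\psi(t')\quad\text{whenever $t<t'$ are slopes of semistable pairs.}
\end{equation}

Let $I_n=\{t\in(0,\infty):\psi(t)\ge t\}$. This set is empty for
$n\le3$. For $n\ge4$ it is the interval $[\mu_-,\mu_+]$ between the roots
of $t^2-nt+n$, and $\mu_-=n-\mu_+>1$. With $\mu=a/h$ we have
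\[
 \psi(\mu)=nj/a,\qquad \Delta=ah\bigl(\psi(\mu)-\mu\bigr),
\]
so $\Delta\ge0$ exactly when $\mu\in I_n$.

For $n\ge4$, the numbers $\lambda_i$ decrease to $\mu_+$, the numbers
$n-\lambda_i$ increase to $\mu_-$, and
$\psi(n-\lambda_{i+1})=n-\lambda_i$. Hence, for every $n\ge2$, each
$t\in(0,n]\setminus I_n$ lies in an interval $(\lambda,\lambda']$ whose
endpoints are consecutive in $\OO_n$ and satisfy
$\lambda=\psi(\lambda')$. We write $t^-=\lambda$.

\section{Stable pairs and their slopes}\label{sec:stable}

Call pairs $Y,Y'$ \emph{neighbours} if both are stable and their
dimension vectors $y,y'$ satisfy $a_{Y'}h_Y-a_Yh_{Y'}=1$. Then
$\mu(Y)<\mu(Y')$, and $y,y'$ form a basis of $\mathbb Z^2$. The next lemma
is a version of the Farey argument familiar from vector bundles on
curves.

\begin{lemma}\label{lem:mediant}
If $Y,Y'$ are neighbours and $0\to Y\to X\to Y'\to0$ does not split, then
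$X$ is stable.
\end{lemma}
\begin{proof}
For a pair of dimension vector $uy+vy'$, put $\epsilon=v-u$. A nonzero
pair has slope less than $\mu(X)$, $\mu(Y')$ or $\mu(Y)$ exactly when
$\epsilon<0$, $u>0$ or $v<0$, respectively. A proper nonzero subpair of
$Y$ therefore has $\epsilon\le-2$, and $\epsilon(Y)=-1$. A proper nonzero
subpair of $Y'$ has $u\ge1$. It also has $v<u$, since otherwise its
dimension vector would be at least $y+y'$. So it has $\epsilon<0$.

Let $T$ be a proper nonzero subpair of $X$, with image $T'$ in $Y'$. Then
$\epsilon(T)=\epsilon(T\cap Y)+\epsilon(T')$, which is negative if
$T'\ne Y'$. If $T'=Y'$, then $T\cap Y$ is proper, and it is nonzero
because the sequence does not split. Thus $\epsilon(T)\le-2+1$.
\end{proof}

\begin{lemma}\label{lem:farey}
For every rational $t>0$ there are neighbours $Y,Y'$ with
$\mu(Y)<t<\mu(Y')$ and one of the following properties.
\begin{enumerate}
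\item[(a)] There is a stable pair of slope $t$ and dimension vector
$y+y'$.
\item[(b)] One has $\mu(Y)=\psi(\mu(Y'))$, and no semistable pair has
slope strictly between $\mu(Y)$ and $\mu(Y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the simple pairs of dimension vectors $(0,1)$ and $(1,0)$. At
any stage, \eqref{eq:gap} gives $\mu(Y)\le\psi(\mu(Y'))$. If equality
holds, then (b) follows from \eqref{eq:gap}. Otherwise
$\Ext^1(Y',Y)\ne0$ by \eqref{eq:euler}, and Lemma~\ref{lem:mediant} gives
a stable $X$ of dimension vector $y+y'$. If $\mu(X)=t$, then (a) holds. If
not, replace $Y$ or $Y'$ by $X$ so that $t$ remains between the two
slopes. The primitive vector of slope $t$ is $uy+vy'$ with $u,v\ge1$, and
each replacement decreases $u+v$. So the process stops.
\end{proof}

\begin{proposition}\label{prop:slopes}
Every rational $t\in I_n$ falls under case \textup{(a)}. Any two
consecutive elements $\lambda<\lambda'$ of $\OO_n$ are the slopes of two
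neighbours.
\end{proposition}
\begin{proof}
For $t\in I_n$, case (b) would give
$\mu(Y)=\psi(\mu(Y'))>\psi(t)\ge t$, which is false.

Suppose that one of $\lambda,\lambda'$ is the slope of a semistable pair.
Since $\lambda=\psi(\lambda')$, inequality \eqref{eq:gap} excludes
semistable slopes in $(\lambda,\lambda')$. A rational $t$ in this interval
therefore falls under (b), with $\mu(Y)\le\lambda$ and
$\mu(Y')\ge\lambda'$. As $\mu(Y)=\psi(\mu(Y'))$, both are equalities. The
pairs $(0,L,0)$ and $(L,L,\mathrm{id})$ are semistable of slopes $0$ and
$n$. Induction from the two ends of $\OO_n$ finishes the proof.
\end{proof}

\section{Upper bounds and the case \texorpdfstring{$\Delta<0$}{Delta<0}}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $1\le h\le r$, $1\le a\le nh$ and $\mu=a/h$. Suppose that $U\le L^r$
has dimension $N$ and that every $h$-space has weight less than $a$.
\begin{enumerate}
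\item If $\mu\notin I_n$, then $N<a+\mu^-(r-h)$.
\item If $\mu\in I_n$ and $r(n-\mu)\ge a$, then $N\le\psi(\mu)r$.
\end{enumerate}
The condition $r(n-\mu)\ge a$ in \textup{(2)} holds if $r\ge a$ or
$2\mu\le n$.
\end{theorem}
\begin{proof}
The last assertion follows from $n-\mu\ge\mu_->1$ and $r\ge h$.

Among the $L$-subspaces $W$ with $\dim W<h$, choose one that minimizes
$(a-\wt(W))/(h-\dim W)$ and, subject to this, has maximal dimension. Put
\[
 d=\dim W,\quad w=\wt(W),\quad a'=a-w,\quad h'=h-d,\quad \mu'=a'/h'.
\]
Then $0<\mu'\le\mu$. Let $\overline U$ be the image of $U$ in $L^r/W$.
With respect to $\overline U$, a subspace $W'/W$ has weight
$\wt(W')-w$. If its dimension $d'$ satisfies $1\le d'\le h'$, this weight
is less than $\mu'd'$. This follows from the hypothesis when $d'=h'$, and
from the choice of $W$ when $d'<h'$.

There is a stable pair $X$ of rank at most $h'$ and slope at least $\mu'$
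with
\[
 \psi(\mu(X))=\begin{cases}\psi(\mu'),&\mu'\in I_n,\\
 (\mu')^-,&\mu'\notin I_n.\end{cases}
\]
In the first case take the pair of slope $\mu'$ from
Proposition~\ref{prop:slopes}; its dimension vector is primitive. In the
second, take neighbours $Y,Y'$ with $(\mu')^-=\mu(Y)<\mu'\le\mu(Y')$. Then
$(a',h')=uy+vy'$ with $u\ge0$ and $v\ge1$, and we take $X=Y'$.

A nonzero image of $X$ in $\overline U$ would have slope at least $\mu'$
and rank between $1$ and $h'$, which we have excluded. Hence
$\Hom(X,\overline U)=0$, and \eqref{eq:euler} gives
\begin{equation}\label{eq:quotient}
 N\le w+\psi(\mu(X))\,(r-d).
\end{equation}

Suppose that $\mu'\notin I_n$. Since $(\mu')^-h'<a'$, we obtain
$N<a+(\mu')^-(r-h)$. If $\mu\notin I_n$, this proves (1). If
$\mu\in I_n$, it gives $N<\mu r\le\psi(\mu)r$.

Suppose next that $\mu,\mu'\in I_n$. Put $\eta=w-\mu d=\mu h'-a'\ge0$.
Then $\psi(\mu)-\psi(\mu')=n\eta/(\mu a')$. From $w\le nd$ we get
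$d\ge\eta/(n-\mu)$, and so
\[
 w-\psi(\mu)d=\eta-(\psi(\mu)-\mu)d
 \le\eta\,\frac{n-\psi(\mu)}{n-\mu}=\frac{n\eta}{\mu(n-\mu)} .
\]
By \eqref{eq:quotient},
\[
 N-\psi(\mu)r\le\frac{n\eta}{\mu}\left(\frac1{n-\mu}-\frac{r-d}{a'}\right).
\]
The inequality $\mu(h-x)\le(n-\mu)(r-x)$ holds at $x=0$ and at $x=h$,
hence at $x=d$. As $a'\le\mu(h-d)$, the last bracket is nonpositive. This
proves (2).

It remains to prove (1) when $n\ge4$ and $\mu>\mu_+$; we have already
proved it for all slopes below $\mu_-$. The case $r=h$ is trivial. Let
$c=r-h\ge1$, let $\lambda=\mu^-<\mu\le\lambda'$ with $\lambda,\lambda'$
consecutive in $\OO_n$, and assume $N\ge a+\lambda c$. Take orthogonal
complements for $(x,y)\mapsto\Tr_{L/F}(x\cdot y)$. For an $h$-space $H$,
\[
 \dim_F(U^\perp\cap H^\perp)=nc-N+\wt(H)<a^*:=nc-N+a .
\]
Here $0<a^*/c\le n-\lambda<\mu_-$, and $(n-\lambda)^-=n-\lambda'$. Applying
(1) to $U^\perp$ and the $c$-spaces gives
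\[
 nr-N<a^*+(n-\lambda')h\le a^*+nh-a=nr-N,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The largest integer below $a+\lambda(r-h)$ is
$k+\lceil\lambda(r-h)\rceil$, so Theorem~\ref{thm:upper} gives the upper
bound. For the construction put $\theta(T)=a_T-\lambda h_T$. This function
is additive on exact sequences.

First, for $0\le N'\le\lambda r'$ there is a pair $U'$ of dimension vector
$(N',r')$ all of whose subpairs have $\theta\le0$. This is clear if
$N'=0$. Otherwise apply Lemma~\ref{lem:farey} to $t=N'/r'$. In case (a),
take a direct sum of copies of the stable pair of slope $t$. In case (b),
take a direct sum of copies of the two neighbours. Their slopes are at
most $\lambda$, because $\lambda\ge t$ is the slope of a stable pair.

Now take neighbours $Y,Y'$ with $\lambda=\mu(Y)<a/h\le\mu(Y')\le n$, and
write $(a,h)=uy+vy'$ with $u\ge0$ and $v\ge1$. With $\kappa=1/h_Y$ we have
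$\theta(Y')=\kappa$ and $a-\lambda h=v\kappa$. Let
\[
 U=(Y')^{v-1}\oplus U',\qquad r'=r-(v-1)h_{Y'},\qquad
 N'=\lfloor\lambda r'\rfloor .
\]
Neither summand has a subpair of dimension vector $(1,0)$, so $U$ is a
subspace of $L^r$. A subpair $T$ of $(Y')^{v-1}$ satisfies
$\theta(T)\le(\mu(Y')-\lambda)h_T\le(v-1)\kappa$. Thus every subpair of
$U$ has $\theta<a-\lambda h$, and $U$ is $(h,k)$-evasive. Its dimension is
$\lfloor\lambda r+(v-1)\kappa\rfloor$. Since $\lambda r$ and all integers
lie in $\kappa\mathbb Z$, this is the largest integer below
$\lambda r+v\kappa=a+\lambda(r-h)$.
\end{proof}

\section{A finite criterion for admissible ranks}\label{sec:finite}

In this section and in Section~\ref{sec:all} we assume $\Delta\ge0$, so
$n\ge4$ and $\mu=a/h\in I_n$. Write $\alpha=\psi(\mu)=nj/a$, and let $\nu$
be the denominator of $\alpha$. The admissible ranks are the multiples of
$\nu$.

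Call a pair \emph{sparse} if every nonzero subpair of rank at most $h$ has
slope less than $\mu$. A sparse pair has injective structure map and is
$(h,k)$-evasive. A direct sum of sparse pairs is sparse, as one sees by
intersecting a subpair with one summand and projecting it to the other.
This is the direct-sum argument used for profiles in \cite{BCMT,Gia}.

Call a nonzero pair \emph{critical} if its slope is at least $\mu$ and all
its proper nonzero subpairs have slope less than $\mu$. Every pair of
slope at least $\mu$ contains a critical one. Hence $U$ is sparse whenever
$\Hom(T,U)=0$ for all critical $T$ of rank at most $h$.

\subsection{Morphisms from critical pairs}
Let $T=(B,W,\iota)$ be critical, with dimension vector $(c,d)$. By
minimality, $\iota(B)$ spans $W$, and either $(c,d)=(1,0)$, or $d\ge1$ and
$c=\lceil\mu d\rceil$. Put
\[
 R_T=\ker(L\otimes_FB\to W),\qquad T_1=\Hom_F(B,F),\qquad
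 T_2=\Hom_L(R_T,L).
\]
Extension of scalars followed by restriction gives an $F$-linear map
$\varrho:T_1\to T_2$. A matrix $A\in L^{r\times N}$ defines a pair
$U_A=(F^N,L^r,A)$ and an $F$-linear map
\[
 A_T:T_1^N\to T_2^r,\qquad
 (\phi_l)_l\mapsto\Bigl(\sum_lA_{il}\,\varrho(\phi_l)\Bigr)_i .
\]
A map $\phi:B\to F^N$ extends to a morphism $T\to U_A$, necessarily
unique, exactly when the $L$-linear extension of $A\phi$ kills $R_T$.
Therefore
\begin{equation}\label{eq:hom}
 \Hom(T,U_A)\cong\ker A_T .
\end{equation}

\begin{lemma}\label{lem:expand}
If $T$ is critical and $C\le_FT_1$, then
$\dim_F\langle\varrho(C)\rangle_L\ge\alpha\dim_FC$.
\end{lemma}
\begin{proof}
Let $C\ne0$, and let $B'\le B$ be its annihilator. The subpair generated
by $B'$ is proper, so its dimension vector $(c',d')$ satisfies
$c'\le\mu d'$. The annihilator of $\varrho(C)$ in $R_T$ is
$R_T\cap(L\otimes B')$, of dimension $c'-d'$. Since $c\ge\mu d$,
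\[
 \dim_L\langle\varrho(C)\rangle_L=(c-d)-(c'-d')\ge(c-c')(1-1/\mu).
\]
Multiply by $n$.
\end{proof}

\subsection{The count over an auxiliary field}
\begin{theorem}\label{thm:count}
Let $s\ge nhj+\log_2(3a)$ and $\ell\ge a^2/4+1$ be integers, and put
$r=\nu s\ell$. For every $q$ there is $A\in L^{r\times\alpha r}$ such that
$A_T$ is injective for every critical $T$ of rank at most $h$.
\end{theorem}
\begin{proof}
Put $Q=q^s$, $E=\F_Q$, $r_1=\nu\ell$ and $N_1=\alpha r_1$. Let
$e_1,\ldots,e_n$ be a basis of $L/F$. Choose
$A_1,\ldots,A_n\in E^{r_1\times N_1}$ independently and uniformly. Regard
them as $r\times\alpha r$ matrices over $F$, and put $A=\sum_be_bA_b$. For
a critical $T$ of rank at most $h$, let
$M_b:T_1\otimes E\to T_2\otimes E$ be the $E$-linear extension of
$e_b\varrho$. Then $A_T$ is identified with $\sum_bM_b\otimes_EA_b$.

For an $E$-subspace $C\le T_1\otimes E$, write $MC=\sum_bM_bC$ and
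\[
 \sigma(C)=\dim_EMC-\alpha\dim_EC\in\tfrac1\nu\mathbb Z .
\]
The function $\sigma$ is submodular, so it has a unique smallest
minimizer. This minimizer is Galois stable, hence defined over $F$. By
Lemma~\ref{lem:expand}, $\sigma\ge0$.

Choose a chain $0=C_0<C_1<\cdots<C_m=T_1\otimes E$, maximal subject to
$\sigma(C_i)=0$ for $i<m$. Then $m\le a$, and $\sigma(C)\ge1/\nu$ whenever
$C_{i-1}<C<C_i$. If $A_T$ is not injective, then neither is one of the
induced maps
\[
 (C_i/C_{i-1})\otimes E^{N_1}\to(MC_i/MC_{i-1})\otimes E^{r_1}.
\]
A nonzero vector in the source can be written
$v=\sum_{t=1}^uc_t\otimes x_t$, where the $x_t$ are independent and the
$c_t$ form a basis of a uniquely determined subspace $C/C_{i-1}$. The
vectors $A_bx_t$ are independent and uniform. So the image of $v$ is
uniform in $(MC/MC_{i-1})\otimes E^{r_1}$, a space of dimension
$uN_1+r_1\sigma(C)$. At most $Q^{uN_1}$ vectors $v$ belong to a given $C$,
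and there are at most $4(a+1)Q^{a^2/4}$ choices of $C$. The expected
number of nonzero kernel vectors is therefore at most
\[
 \sum_{C_{i-1}<C\le C_i}Q^{-r_1\sigma(C)}
 \le1+4(a+1)Q^{a^2/4-\ell}\le2 .
\]
A nonzero kernel contains at least $Q-1$ such vectors. Hence $A_T$ fails
to be injective with probability at most $2a/(Q-1)$.

A critical pair of dimension vector $(c,d)$ is determined up to
isomorphism by a $(c-d)$-dimensional subspace of $L^c$. Since $q^n\ge16$,
there are at most $\frac{15}{14}q^{nd(c-d)}$ of these. As $d$ runs from
$0$ to $h$, the integers $d(c-d)$ increase strictly to $hj$. So there are
at most $\frac87q^{nhj}$ pairs $T$ to consider. Because
$Q\ge3aq^{nhj}$, the total failure probability is less than one.
\end{proof}

\begin{corollary}\label{cor:admissible}
If $\nu\mid r$ and $r\ge3\nu nhja^2$, then for every $q$ there is a sparse
subspace of $L^r$ of dimension $\alpha r$.
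\end{corollary}
\begin{proof}
Put $G=nhj\ge a^2\ge4$, $s_0=2G$ and
$\ell_0=\lceil a^2/4\rceil+1\le a^2/2$. Then
\[
 s_0\ell_0+(s_0+\ell_0)(\ell_0+1)
 \le Ga^2+\tfrac52G\cdot\tfrac34a^2<r/\nu .
\]
Choose $s'\in[s_0,s_0+\ell_0)$ congruent to $r/\nu$ modulo $\ell_0$. Then
$r/\nu=s\ell_0+s'(\ell_0+1)$ with $s\ge s_0$. Take the direct sum of the
pairs $U_A$ given by Theorem~\ref{thm:count} for $(s,\ell_0)$ and
$(s',\ell_0+1)$.
\end{proof}

\subsection{Extension degree four}
The polynomial $t^2-nt+n$ has a rational root only for $n=4$. So
$\Delta=0$ means $n=4$ and $a=2h$, and then $\alpha=2$.

\begin{proposition}\label{prop:four}
Let $n=4$. For every $q$ and $r\ge2$ there is a $2r$-dimensional spanning
subspace of $L^r$ for which every proper nonzero $L$-subspace $W$ has
weight less than $2\dim W$.
\end{proposition}
\begin{proof}
For $r=2$, take $\{(x,x^q):x\in L\}$. Let $r\ge3$, and let $\overline F$
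be an algebraic closure. By Lang's theorem \cite{Lang}, the map
$t\mapsto t^q/(t^q-1)$ of $\mathbb P^1(\overline F)$ is conjugate to
$t\mapsto t^q$. So it has an orbit $(t_i)_{i\in\mathbb Z/r}$ of length
$r$. This orbit avoids the invariant sets $\{0\}$ and $\{1,\infty\}$.

Let $\Pi_i=\overline F^{\,2}$, with lines $\ell_{i,0},\ldots,\ell_{i,3}$
of slopes $\infty,0,1,t_i$. The quadruples $(0,1,t,\infty)$ and
$(\infty,0,1,t/(t-1))$ are projectively equivalent, and
$t_{i+1}/(t_{i+1}-1)=t_i^q$. Hence there is a $q$-semilinear bijection
$\Pi_i\to\Pi_{i+1}$ taking $\ell_{i,b}$ to $\ell_{i+1,b+1}$ for all
$b\in\mathbb Z/4$. Together these give a $q$-semilinear bijection $\phi$
of $\Pi=\bigoplus_i\Pi_i$ which permutes the spaces
$K_b=\bigoplus_i\ell_{i,b}$ cyclically. By Lang's theorem, the fixed space
$U$ of $\phi$ is an $F$-form of $\Pi$. Since $K_0$ is $\phi^4$-stable, it
descends to an $L$-subspace $K\le L\otimes U$. Put $V=(L\otimes U)/K$, of
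dimension $r$.

For $B\le_FU$, let $\overline B=\overline F\otimes B$. The image of $B$
spans a subspace of $V$ of dimension $\dim B-\dim(\overline B\cap K_0)$.
Suppose that $\dim(\overline B\cap K_0)\ge\frac12\dim B$. The four spaces
$\overline B\cap K_b$ have equal dimension and meet pairwise in zero, so
each has dimension $\frac12\dim B$. In coordinates
$\Pi=\overline F^{\,r}\oplus\overline F^{\,r}$, the cases $b=0,1$ give
$\overline B=S\oplus S'$. The case $b=2$ gives $S=S'$, and $b=3$ shows that
$S$ is invariant under $\operatorname{diag}(t_i)$. As the $t_i$ are
distinct, $\overline B$ is a sum of some of the planes $\Pi_i$. Being
$\phi$-stable, it is $0$ or $\Pi$.

Thus every proper nonzero $B$ spans more than $\frac12\dim B$ dimensions.
In particular $U$ embeds in $V$, and it has the required property.
\end{proof}

\section{Comparison of projective modules}\label{sec:ring}

Say that a ring $R$ has \emph{property} (U) if it satisfies a standard
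polynomial identity and there are monic polynomials $\pi_1,\pi_2$ with
central coefficients, of degrees $s\ge2$ and $s+1$, such that $\pi_1(z)$
and $\pi_2(z)$ are units for every $z\in R$. The property passes to
quotients and to the centre. The results of this section are in the
spirit of those of McDonald and Waterhouse \cite{MW} on commutative rings
with many units, under a different hypothesis.

We use three standard facts. See \cite[Chapter~1]{Row} for the first two
and \cite[Chapter~II]{DI} for the third.
\begin{enumerate}
\item[(P1)] (Kaplansky.) If $R$ satisfies a standard identity, then every
primitive ideal $\fm$ is maximal, and $R/\fm$ is central simple of bounded
degree over its centre $K_\fm$.
\item[(P2)] (Razmyslov.) For each $d$ there is a multilinear polynomial
$g(x_1,\ldots,x_{d^2};\mathbf y)$ over $\mathbb Z$, alternating in the
$x_i$, whose values on any central simple algebra of degree $d$ are
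central and not all zero. Being alternating, it vanishes in smaller
degree.
\item[(P3)] An algebra that is free of finite rank over a commutative
ring, with central simple fibres at all maximal ideals, is separable. A
module over it is projective if it is projective over the base ring.
\end{enumerate}

A vector over a commutative ring is \emph{unimodular} if its entries
generate the unit ideal.

\begin{lemma}\label{lem:unimodular}
Let $Z$ be commutative with property \textup{(U)}. If the entries of the
vectors $v_0,\ldots,v_l\in Z^e$ together generate the unit ideal, then
$v_0+\sum_{t\ge1}\zeta_tv_t$ is unimodular for some $\zeta_t\in Z$.
\end{lemma}
\begin{proof}
Let $l=1$, $v_0=(x_i)$ and $v_1=(y_i)$. Let $H_1(X,Y)$ and $H_2(X,Y)$ be
the homogenizations of $\pi_1$ and $\pi_2$. Neither has a nontrivial zero
over a residue field of $Z$. Write $H_2=XH_1+YG$, with $G$ homogeneous of
degree $s$. The elements $H_1(x_i,y_i)$ generate the unit ideal, say
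$\sum_i\xi_iH_1(x_i,y_i)=1$. Put $\zeta=\sum_i\xi_iG(x_i,y_i)$.

Suppose that $x_i=-\zeta y_i$ for all $i$ in some residue field. With
$\sigma=\sum_i\xi_iy_i^s$ we get $\sigma H_1(-\zeta,1)=1$ and
$\sigma G(-\zeta,1)=\zeta$. Then $H_2(-\zeta,1)=0$, which is impossible.

For $l>1$, apply induction modulo the entries of $v_0$. This gives
$v'=v_1+\sum_{t\ge2}\zeta_tv_t$ such that the entries of $v_0$ and $v'$
generate the unit ideal. Now use the case $l=1$.
\end{proof}

Let $R$ have property (U) and centre $Z$. An element of $Z$
\emph{vanishes} at a maximal ideal $\fm$ of $R$ if it lies in $\fm$. Since
$\pi_1$ has no root in $K_\fm$, the element $H_1(z_1,z_2)$ vanishes
exactly where both $z_1$ and $z_2$ do. By iteration:
\begin{enumerate}
\item[(Z1)] A finitely generated ideal of $Z$ contains an element that
vanishes only at the common zeros of the ideal.
\item[(Z2)] A subset of $Z$ without common zeros generates the unit ideal
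of $Z$.
\end{enumerate}
For (Z2), the subset generates the unit ideal of $R$, so a finite part of
it has no common zero. Then (Z1) gives a unit.

For a finitely generated right module $C$, put $C(\fm)=C/C\fm$ and
$\rk_\fm C=\dim_{K_\fm}C(\fm)$. By (P1) these ranks are bounded, and $C=0$
if they all vanish.

\begin{theorem}\label{thm:compare}
Let $R$ have property \textup{(U)}, and let $P,Q$ be finitely generated
projective right $R$-modules with $\rk_\fm P>\rk_\fm Q$ for every maximal
ideal $\fm$. Then there is a surjection $P\to Q$.
\end{theorem}
\begin{proof}
We use induction, for all rings at once, on an upper bound $m$ for the
ranks of $Q$. The case $m=0$ is trivial. Suppose that there is no
surjection. We shall choose a map whose largest corank is minimal, and
then decrease that corank by a perturbation.

\smallskip\noindent\emph{Step 1: a commutative chart.}
Maps modulo an ideal lift to $P$, and $Q$ is finitely generated. So Zorn's
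lemma gives an ideal maximal among those modulo which no surjection
exists. Passing to the quotient, we may assume that a surjection exists
modulo every nonzero ideal. By Nakayama's lemma the Jacobson radical of
$R$ is zero, so $R$ embeds in $\prod_\fm R/\fm$.

Let $d$ be the largest degree of an algebra $R/\fm$. By (P2) there is a
nonzero central element $c=g(a_1,\ldots,a_{d^2};\mathbf b)$. For $z\in R$,
let $g_i(z)\in Z$ be obtained by substituting $z$ for $a_i$. Cramer's rule
in every $R/\fm$ gives
\begin{equation}\label{eq:cramer}
 cz=\sum_ig_i(z)a_i,\qquad g_i(a_l)=c\,\delta_{il}.
\end{equation}
Thus $R_c=R[1/c]$ is free over $Z_c=Z[1/c]$ with basis $(a_i)$. If
$c\notin\fm$, the $a_i$ are also a basis of $R/\fm$ over $K_\fm$. In that
case $C(\fm)=C_c\otimes_{Z_c}K_\fm$ for every module $C$, so ranks can be
computed from minors over $Z_c$.

There are maps $f:P\to Q$ that are surjective modulo $c$. Choose one for
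which $e=\max_\fm\rk_\fm C$ is minimal, where $C=\coker f$. Then
$1\le e\le m$. Put $\Sigma=\{\fm:\rk_\fm C=e\}$.

\smallskip\noindent\emph{Step 2: the locus $\Sigma$.}
Since $C=Cc$, formula \eqref{eq:cramer} shows that $C$ is finitely
generated over $Z$. By the determinant trick, some $b\in1+cZ$ annihilates
$C$. On $\Sigma$ the element $b$ vanishes, and so $c$ does not. Present
$C_c$ over $Z_c$ by a finite matrix with $w$ rows. Apply (Z1) to $b$ and
to the minors of order $w-e+1$, with denominators cleared. We obtain
$c_1\in Z$ that vanishes exactly on $\Sigma$ and satisfies
\begin{equation}\label{eq:c1}
 \text{the fibre of $C_c$ has dimension less than $e$ at each prime of
 $Z_c$ not containing $c_1$.}
\end{equation}

Let a bar denote reduction modulo $\bigcap_{\fm\in\Sigma}\fm$, and let
$\overline Z$ be the image of $Z$. The maximal ideals of $\overline R$ are
the members of $\Sigma$, and $c$ is a unit of $\overline Z$. Hence
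$\overline R$ is free over $\overline Z$ with basis $(a_i)$. By finiteness,
the maximal ideals of $\overline Z$ are the contractions of those of
$\overline R$, and the fibres of $\overline R$ are the algebras $R/\fm$
with $\fm\in\Sigma$. The ring $\overline Z$ has zero Jacobson radical, and
$\overline C$ has fibre dimension $e$ at all its maximal ideals. So
$\overline C$ is projective over $\overline Z$, and by (P3) over
$\overline R$. Consequently
\begin{equation}\label{eq:split}
 \overline Q\cong\im\overline f\oplus\overline C,\qquad
 \overline P\cong\im\overline f\oplus\ker\overline f .
\end{equation}

\smallskip\noindent\emph{Step 3: a module of perturbations.}
We construct $\beta:Q\to P$ and $\varepsilon\in\End(P)$ with
$\varepsilon\beta=0$ such that, at every $\fm\in\Sigma$, the maps $f\beta$
and $f$ have the same image and $\varepsilon$ is nonzero. If $e=m$, then
$f$ is zero at these ideals, and we take $\beta=0$ and $\varepsilon=1$.

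Let $e<m$. By \eqref{eq:split}, all ranks of $\ker\overline f$ exceed $e$.
By induction, $\overline C$ is a direct summand of $\ker\overline f$. This
gives a split injection $\overline\beta:\overline Q\to\overline P$ with
$\im\overline f\,\overline\beta=\im\overline f$. Lift it to $\beta$, and
lift a left inverse to $\gamma:P\to Q$. The $Z_c$-module $Q_c$ is finitely
generated and projective, and the determinant of $\gamma\beta$ on it is
$1$ on $\Sigma$. Apply the Cayley--Hamilton theorem and multiply by a
power of $c$. We get $u\in\End(Q)$ and $\delta\in Z$, with $\delta$
nowhere zero on $\Sigma$, such that $u\gamma\beta=\delta$. Put
$\varepsilon=\delta-\beta u\gamma$. Then $\varepsilon\beta=0$. At
$\fm\in\Sigma$ the map $\varepsilon$ is nonzero, because $\beta u\gamma$
factors through $Q$ and $\rk_\fm Q<\rk_\fm P$.

Let $\mathcal Y$ be the $Z$-module $\Hom_R(P,Q)\,\varepsilon$. For
$y\in\mathcal Y$ we have $(f+y)\beta=f\beta$. For each $\fm\in\Sigma$, some
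$y\in\mathcal Y$ has image at $\fm$ not contained in that of $f$. Indeed,
$R/\fm$ is simple Artinian, $\varepsilon$ is nonzero at $\fm$, and maps
$P(\fm)\to Q(\fm)$ lift. For this $y$ we have $\rk_\fm\coker(f+y)<e$.

\smallskip\noindent\emph{Step 4: linear conditions.}
Write $Q_c\oplus Q'=Z_c^{w'}$. Let $\Phi$ be a matrix whose columns
generate $f\beta(Q_c)\oplus Q'$, and let $p_1,\ldots,p_l$ generate $P_c$
over $Z_c$. For $y\in\mathcal Y$, let $\omega(y)$ be the vector of all
minors of order $w'-e+1$ of the $l$ matrices $[\,\Phi\mid(f+y)p_t\,]$.
Only one column depends on $y$, so $y\mapsto\omega(y)-\omega(0)$ is
$Z$-linear. At any prime of $Z_c$,
\begin{equation}\label{eq:omega}
 \omega(y)\ne0\quad\Longrightarrow\quad
 \text{the fibre of $\coker(f+y)_c$ has dimension less than $e$},
\end{equation}
and the converse holds if $\Phi$ has rank at least $w'-e$ at that prime.

On $\Sigma$ the rank of $\Phi$ is $w'-e$. Apply (Z1) to its minors of that
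order, with denominators cleared, and multiply by $c$. This gives
$c_2\in cZ$, nowhere zero on $\Sigma$, such that the converse of
\eqref{eq:omega} holds at every prime of $Z_{c_2}$. By \eqref{eq:c1}, each
prime of $Z_{c_2}$ containing the entries of $\omega(0)$ contains $c_1$.
Hence $c_1^\kappa=\xi\cdot\omega(0)$ in $Z_{c_2}$, for some $\kappa\ge1$
and some vector $\xi$ over $Z_{c_2}$. Put
\[
 \Omega(y)=\bigl(\xi\cdot\omega(y),\ c_2^{\kappa'}\omega(y)\bigr),
\]
with $\kappa'$ so large that $\Omega(0)$ is the image of a vector $v_0$
over $Z$ whose first entry is $c_1^\kappa$.

For $\fm\in\Sigma$, Step 3 gives $y_\fm\in\mathcal Y$ with
$\omega(y_\fm)\ne0=\omega(0)$ at $\fm$. Multiplying $y_\fm$ by a power of
$c_2$, we may assume that $y_\fm\in c_2\mathcal Y$ and that
$\Omega(y_\fm)-\Omega(0)$ is the image of a vector $v_\fm$ over $Z$. Then
$v_\fm$ is nonzero at $\fm$, and $v_0$ has no zero outside $\Sigma$. By
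(Z2) and Lemma~\ref{lem:unimodular}, some finite combination
$v_0+\sum\zeta_\fm v_\fm$ is unimodular.

Put $y=\sum\zeta_\fm y_\fm$. Then $\Omega(y)$, and hence $\omega(y)$, is
unimodular over $Z_{c_2}$. By \eqref{eq:omega}, the cokernel of $f+y$ has
rank less than $e$ wherever $c_2$ is nonzero. A maximal ideal containing
$c_2$ is not in $\Sigma$, and $y$ is zero there, so the same bound holds.
Finally, $f+y\equiv f$ modulo $c$. This contradicts the minimality of $e$.
\end{proof}

\section{All sufficiently large ranks}\label{sec:all}

We return to the notation of Section~\ref{sec:finite}.

\subsection{Reduction to a single slope}
\begin{lemma}\label{lem:cover}
Every critical pair of rank at most $h$ is a quotient of a stable pair of
slope $\mu$ and rank at most $h(h+1)$.
\end{lemma}
\begin{proof}
Write $\mu=a_0/h_0$ in lowest terms, and put
$\epsilon(T)=h_0a_T-a_0h_T$. A critical pair $T$ has
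$0\le\epsilon(T)\le h_0$, as one sees by replacing $B_T$ with a
hyperplane. If $\epsilon(T)=0$, then $T$ is stable of slope $\mu$.

Suppose that $\epsilon(T)>0$. Proposition~\ref{prop:slopes} and
Lemma~\ref{lem:farey}(a) give a stable $Y$ with $\epsilon(Y)=-1$ and
$1\le h_Y\le h_0$. Since $\mu(Y)<\mu\le\psi(\mu)<\psi(\mu(T))$, formula
\eqref{eq:euler} gives a nonsplit extension $0\to Y\to T'\to T\to0$. As
$\epsilon(T')\ge0$, it contains a critical subpair $T''$. All nonzero
subpairs of $Y$ and all proper nonzero subpairs of $T$ have $\epsilon<0$.
Hence $T''$ maps onto $T$. It meets $Y$ nontrivially, because the
extension does not split. So $\epsilon(T'')<\epsilon(T)$, and the rank has
grown by at most $h_0$. After at most $h_0$ such steps we reach
$\epsilon=0$.
\end{proof}

Let $\mathcal X_q$ be a set of representatives of the stable pairs over
$\F_{q^n}/\F_q$ with slope $\mu$ and rank at most $h(h+1)$. It is nonempty
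by Proposition~\ref{prop:slopes}. Let $\mathcal X$ be the disjoint union
of the $\mathcal X_q$ over all prime powers $q$; treating all $q$ together
is what makes the threshold uniform. Every $X\in\mathcal X$ is critical
and satisfies
\begin{equation}\label{eq:ratio}
 \dim_{\F_q}X_2=\alpha\dim_{\F_q}X_1>0 .
\end{equation}
By \eqref{eq:hom} and Lemma~\ref{lem:cover}, a pair $U_A$ over $\F_q$ is
sparse if $A_X$ is injective for all $X\in\mathcal X_q$.

\subsection{A ring of rational maps}
The following construction is a form of Cohn's rational closure
\cite[Chapter~7]{Cohn}. For a vector $\mathbf u=(u_1,u_2)$ of nonnegative
integers, put $X^{\mathbf u}=X_1^{u_1}\oplus X_2^{u_2}$. A \emph{linear
map} $\mathbf u\to\mathbf v$ is a family of maps
$X^{\mathbf u}\to X^{\mathbf v}$, indexed by $X\in\mathcal X$, of the form
\begin{equation}\label{eq:linear}
 \begin{pmatrix}E_1&0\\A_X&E_2\end{pmatrix}.
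\end{equation}
Here $E_1,E_2$ are matrices over $\F_q$ and $A$ is a matrix over
$\F_{q^n}$. They may depend on $q$, but not on $X\in\mathcal X_q$. Linear
maps are closed under sums, composition and the formation of block
matrices.

A \emph{rational map} is a family $\phi=\gamma\omega^{-1}\beta$, where
$\beta,\gamma,\omega$ are linear and $\omega$ is bijective at every $X$.
Rational maps are closed under sums and composition, because
\begin{align*}
 \gamma\omega^{-1}\beta+\gamma'\omega'^{-1}\beta'
 &=\begin{pmatrix}\gamma&\gamma'\end{pmatrix}
 \begin{pmatrix}\omega&0\\0&\omega'\end{pmatrix}^{-1}
 \begin{pmatrix}\beta\\\beta'\end{pmatrix},\\
 \gamma\omega^{-1}\beta\,\gamma'\omega'^{-1}\beta'
 &=\begin{pmatrix}\gamma&0\end{pmatrix}
 \begin{pmatrix}\omega&-\beta\gamma'\\0&\omega'\end{pmatrix}^{-1}
 \begin{pmatrix}0\\\beta'\end{pmatrix}.
\end{align*}
The linear map
\[
 \widehat\phi=\begin{pmatrix}\omega&-\beta\\\gamma&0\end{pmatrix}
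\]
is injective, or bijective, at $X$ exactly when $\phi$ is. If $\phi$ is
bijective at every $X$, then $\phi^{-1}$ is the lower right block of
$\widehat\phi^{\,-1}$, and so it is rational.

Let $R$ be the ring of rational maps $(1,1)\to(1,1)$, and let $D$ bound
the dimensions of the spaces $X_1\oplus X_2$. As a subring of a product of
matrix rings of size at most $D$, the ring $R$ satisfies a standard
identity. Its centre contains $\prod_q\F_q$. Choose monic polynomials
$\pi_1,\pi_2$ over this product whose components are irreducible of
degrees $D+1$ and $D+2$. For $z\in R$, the polynomial $\pi_i$ is coprime to
the characteristic polynomial of $z$ at every $X$. So $\pi_i(z)$ is
bijective at every $X$, and it is a unit of $R$. Thus $R$ has property
(U).

\begin{theorem}\label{thm:residue}
Every residue class modulo $\nu$ contains an integer $r'\ge1$ such that,
for every $q$, there is a sparse subspace of $\F_{q^n}^{\,r'}$ of
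dimension $\lfloor\alpha r'\rfloor$.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:admissible} covers the zero class. Let $1\le r<\nu$ and
$N=\lfloor\alpha r\rfloor<\alpha r$.

Let $e_1,e_2\in R$ be the projections onto $X_1$ and $X_2$, and put
$P_i=e_iR$. Homomorphisms $P_i^u\to P_l^v$ are the same as rational maps
$X_i^u\to X_l^v$. Apply Theorem~\ref{thm:count} with $(a,h)$ replaced by
$(h+1)(a,h)$. It gives an integer $r_1\ge1$, independent of $q$, and a
linear map $(\alpha r_1,0)\to(0,r_1)$ that is injective at every $X$. By
\eqref{eq:ratio} this map is bijective, so
$P_1^{\alpha r_1}\cong P_2^{r_1}$. Since $R=P_1\oplus P_2$, we get
$\rk_\fm P_2=\alpha\rk_\fm P_1>0$ for every maximal ideal $\fm$ of $R$.

Theorem~\ref{thm:compare} now gives a surjection $P_2^r\to P_1^N$. A
splitting of it is a rational map
$\phi=\gamma\omega^{-1}\beta:(N,0)\to(0,r)$ that is injective at every
$X$. Suppose that $\omega$ maps $(w_1,w_2)$ to $(w_1',w_2')$. Its
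bijectivity, its triangular form and \eqref{eq:ratio} give
\[
 w_1-w_1'=\alpha(w_2'-w_2)\ge0 .
\]
Put $r'=r+w_2'-w_2$ and $N'=N+w_1-w_1'$. Then $r'\ge r$,
$r'\equiv r\pmod\nu$ and $N'=\lfloor\alpha r'\rfloor$. These integers do
not depend on $q$.

Fix $q$, and write the injective linear map
$\widehat\phi:(w_1+N,w_2)\to(w_1',w_2'+r)$ in the form \eqref{eq:linear}.
The matrix $E_2$ has rank $w_2$, so its cokernel has dimension $r'$. The
kernel of $E_1$ contains a subspace of dimension $N'$. Restricting $A$ to
this subspace and projecting to the cokernel of $E_2$ gives a matrix
$A'\in\F_{q^n}^{r'\times N'}$. If $A'_Xx=0$, then $E_1x=0$ and
$A_Xx=E_2x'$ for some $x'$. So $(x,-x')\in\ker\widehat\phi$, and $x=0$.
Thus $A'_X$ is injective for all $X\in\mathcal X_q$, and $U_{A'}$ is
sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Theorem~\ref{thm:upper} gives $M_q(n,h,k;r)\le\lfloor\alpha r\rfloor$ for
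$r\ge a$. Let $r'$ be the integer of Theorem~\ref{thm:residue} in the
class of $r$. If $r\ge r'+3\nu nhja^2$, the direct sum of the subspace of
that theorem with one from Corollary~\ref{cor:admissible} is sparse of
dimension $\lfloor\alpha r\rfloor$. There are only $\nu$ classes, so this
proves the existence of $r_0$. For admissible $r$, use
Corollary~\ref{cor:admissible} alone, together with $\nu\le a$. If
$\Delta=0$, then $2\mu=n$, so the upper bound holds for all $r\ge h$.
Proposition~\ref{prop:four} attains it for $r>h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:floor}]
For $\Delta\ge0$ this is Theorem~\ref{thm:main}(1). Let $\Delta<0$. Then
$\lambda\ge\psi(\mu)$ and $a>\psi(\mu)h$, so $a+\lambda(r-h)>\psi(\mu)r$.
Theorem~\ref{thm:main}(2) gives
$M_q(n,h,k;r)\ge\lfloor rnj/a\rfloor$. For $r>h$, equality follows from
\eqref{eq:bcmt} and Lemma~\ref{lem:span}.
\end{proof}

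\section{Generalized weights and optimal minimal codes}\label{sec:codes}

From now on $n=m$. An $[N,K]_{q^m/q}$ code is a $K$-dimensional
$L$-subspace $D\le L^N$. Its generalized rank weights are
\[
 d_j(D)=\min\{\dim_FB:\ B\le_FF^N,\
 \dim_L(D\cap\langle B\rangle_L)\ge j\},\qquad1\le j\le K .
\]
The first of them is the minimum rank distance, and $d_j(D)\le N-K+j$.
The next lemma restates \cite[Theorem~3.3]{MNT} without a nondegeneracy
assumption.

\begin{lemma}\label{lem:dictionary}
Let $1\le h\le k<hm$, $j=k-h+1$ and $K\ge j$. A $[K+r,K]_{q^m/q}$ code with
$d_j\ge k+2$ exists if and only if $r>h$ and $K+r\le M_q(m,h,k;r)$.
\end{lemma}
\begin{proof}
Put $N=K+r$. The inequality $d_j\le r+j$ forces $r>h$, so assume this.
Then $N>k+1$. For $G\in L^{r\times N}$, the condition $d_j(\ker G)\ge k+2$
says that no $(k+1)$-dimensional subspace of $F^N$ is mapped by $G$ into
an $h$-dimensional $L$-space.

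If $N\le M_q(m,h,k;r)$, let the columns of $G$ be independent vectors of an
evasive subspace, and take a $K$-dimensional subcode of $\ker G$.
Conversely, let $G$ be a parity-check matrix of the code, and put
$b=\dim_F(F^N\cap\ker G)$. Then $G(F^N)$ has dimension $N-b$, and every
$h$-space has weight at most $k-b$ with respect to it. Adjoining a vector
raises each weight by at most one, and an $(h,k)$-evasive subspace is
proper because $k<hm$. So we can adjoin $b$ independent vectors and obtain
an $(h,k)$-evasive subspace of dimension $N$.
\end{proof}

\begin{corollary}
Let $3\le d\le m$. For all sufficiently large $N$, uniformly in $q$, the
largest dimension of an $\F_{q^m}$-linear code of length $N$ and minimum
rank distance at least $d$ is $\lfloor N(m-d+1)/m\rfloor$.
\end{corollary}
\begin{proof}
The Singleton bound $mK\le N(m-d+1)$ gives one inequality. For the other,
apply Corollary~\ref{cor:floor} and Lemma~\ref{lem:dictionary} with
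$h=k=d-2$ and $r=\lceil N(d-1)/m\rceil$.
\end{proof}

When $m$ divides $N(d-1)$, this is the result of \cite{GN} on MRD codes.

A code is \emph{$\tau$-minimal} if the rank support of a
$\tau$-dimensional subcode never properly contains that of another. For
$K>\tau$, this is equivalent to $d_{\tau+1}\ge m\tau+1$, by
\cite[Theorem~4.4]{XKH}.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Take $a=m\tau$, $j=\tau+1$ and $h=a-j$. Then $1\le h\le k<hm$ and
\[
 \psi(\mu)=1+\frac1\tau,\qquad \Delta=m\bigl(m\tau-(\tau+1)^2\bigr).
\]
By Lemma~\ref{lem:dictionary}, we seek the least $r>h$ with
$K+r\le M_q(m,h,k;r)$.

Let $\tau\le m-3$. Then $\Delta\ge0$ and $2\mu\le4\le m$. So
Theorem~\ref{thm:upper} applies in every rank and gives
$K+r\le r+r/\tau$, that is, $r\ge\tau K$. Here $\nu=\tau$, and
$3mhja^2\le3m^4\tau^3(\tau+1)$. Hence Corollary~\ref{cor:admissible} shows
that $r=\tau K$ is attained in the stated range. For $(m,\tau)=(4,1)$ we
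have $h=2$ and $\Delta=0$, so every $r=K\ge3$ is attained.

Let $\tau=m-2$. Then $\Delta<0$, $\mu=m-\lambda_4$ and
$\mu^-=m-\lambda_3=1+1/\tau$. By Theorem~\ref{thm:main}(2), the required
inequality reads $K-\tau\le\lceil(r-h)/\tau\rceil$. Since
$h=\tau(\tau+1)-1$, it is equivalent to $r\ge\tau K$. Finally,
$\tau K>h$.
\end{proof}

\section{Further questions}

For $\Delta>0$, some lower bound on $r$ is necessary in
Theorem~\ref{thm:main}(1). For example, a $(2,3)$-evasive subspace of
$\F_{q^n}^{\,3}$ has dimension at most $n+2$ \cite[Section~4]{BCMT}, which
is less than $\lfloor3n/2\rfloor$ when $n\ge6$. The value of
$M_q(n,h,k;r)$ in small rank remains open. For $h=k$ and admissible $r$,
this is the long-length case of the linear MRD conjecture
\cite[Conjecture~4.2]{NZ}. The case $(n,h)=(6,2)$ is settled in
\cite{BGGMN}.

The proof of Theorem~\ref{thm:compare} does not track the size of the
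rational map that it produces. We do not know whether $r_0(n,h,k)$ can be
bounded by a polynomial in $n$, $h$ and $k$, as it can for admissible
ranks. An explicit construction of scattered subspaces of dimension
$(rn-1)/2$, for every odd $n$ and some odd $r\ge3$, would be a natural
first step.

\end{document}
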